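\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Db}{\bar D}
\newcommand{\dd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tv}{\tilde v}
\newcommand{\tZ}{\tilde Z}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\DeclareMathOperator{\res}{res}

\title[Gardner's deformations of supersymmetric KdV hierarchies]
{Gardner's deformations of the $N{=}4$ and of the generalized $N{=}2$
supersymmetric Korteweg--de Vries hierarchies}
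\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Gardner's deformations for all three infinite series of
$N{=}2$ supersymmetric generalized Korteweg--de Vries hierarchies, in every
rank and with any number of additional bosonic chiral--antichiral pairs. The
deformations are written in superfields and reproduce all the Hamiltonians
given by the Lax operators. For the $N{=}4$ super-KdV equation the deformation
is explicit, keeps all four supersymmetries, and yields every even polynomial
superspace integral of the hierarchy.
\end{abstract}
\maketitle

\subsection*{Introduction}
Gardner's deformation~\cite{MGK} packs the conservation laws of the
Korteweg--de Vries (KdV) equation into one law that depends on a parameter.
The densities are then recovered from a recurrence relation. Mathieu extended
this construction to the $N{=}1$ super-KdV equation~\cite{M88} and asked for
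its analogue for the integrable $N{=}2$ equations with $a\in\{-2,1,4\}$,
see~\cite{LM} and \cite[Open problem~2]{MOpen}. For $a{=}4$, Hussin, Kiselev,
Krutov, and Wolf~\cite{HKKW} excluded the supersymmetric deformations that are
polynomial and retract to Gardner's formulas, and they deformed the bosonic
limit instead. The bosonic limit for $a{=}1$ was treated in~\cite{KK15}.
Kiselev and Krutov~\cite{KK} obtained a covering over the full $a{=}4$
equation, with one even and one odd nonlocal variable, which contains
Gardner's covering over the KdV equation. They pointed out that a deformation
in the classical sense needs as many new fields as old ones, and proposed to
seek it among $\mathfrak{sl}(3|2)$-valued zero-curvature representations.

The equations with $a{=}{-2}$ and $a{=}4$ are the lowest members of three
infinite series of hierarchies whose second Poisson structures are the
$N{=}2$ super $W$-algebras. The Lax operators for two series were given by
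Delduc and Gallot~\cite{DG}, see also~\cite{Pop}, and for the third by
Krivonos and Sorin~\cite{KS}. Each series can be extended by pairs of chiral
and antichiral superfields. One such extension is the $N{=}4$ super-KdV
hierarchy~\cite{DI}. We know of no published Gardner deformation for any of
these higher or extended systems.

In this paper we deform all of them. Theorem~\ref{main} gives, for every
series, every rank, and every number of bosonic pairs, a deformation in the
classical sense. It is manifestly $N{=}2$ supersymmetric, its contraction is
common to all the flows, and it reproduces all the Hamiltonians. For the
$N{=}4$ equation we prove in addition that the deformation admits the two
hidden supersymmetries (Proposition~\ref{N4}) and that no even polynomial
superspace integral of the hierarchy is missed (Proposition~\ref{complete}).
The differentiation rules in~$x$ for the covering of~\cite{KK} are two
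component equations of the simplest of our contractions
(Remark~\ref{KKrem}).

Our conserved density comes from expanding operators in powers of a root of
the Lax operator. In the purely even case this is the construction of
Cherednik and Wilson~\cite{Wil}. The operator~$E$ below is a formal Darboux
operator; for the Darboux transformations of the $a{=}{-2}$ equation
see~\cite{ML}. Two further facts turn these tools into a deformation. The
resulting Riccati equation can be solved for the superfield of highest weight,
and in suitable variables this solution is regular in the parameter.

In section~\ref{SecPre} we fix the notation and describe the three series in a
uniform way. In section~\ref{SecGraded} we construct the deformations and then
specialize them to a super-Boussinesq equation and to the $N{=}4$ equation.

\section{Preliminaries}\label{SecPre}

\subsection{Gardner's deformations in superspace}
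Let $\dd=d/dx$, $D=\dd_\theta+\frac12\bar\theta\dd$, and
$\Db=\dd_{\bar\theta}+\frac12\theta\dd$, so that
\[
D^2=\Db^2=0,\qquad D\Db+\Db D=\dd .
\]
A superfield $f$ is \textsl{chiral} if $Df=0$ and \textsl{antichiral} if
$\Db f=0$. We write $f|$ for the value at $\theta=\bar\theta=0$. The Berezin
integral $\int h=\int\Db Dh|\,dx$ is regarded modulo total $x$-derivatives.
It vanishes on the \textsl{superdivergences} $D(\cdot)+\Db(\cdot)$, and
$h\sim h'$ means that $h-h'$ is a superdivergence.

\begin{define}[cf.~\cite{MGK,MOpen,KK}]\label{DefG}
A \textsl{Gardner deformation} of an evolutionary system $\cE$ consists of an
evolutionary system $\cE_\ve$, upon equally many superfields with the same
chiralities, and a differential substitution $\fm_\ve$ such that
\begin{enumerate}
\item the right-hand sides of $\cE_\ve$ and $\fm_\ve$ are entire functions of
$\ve$ and of finitely many superderivatives of the new fields;
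\item the \textsl{contraction} $\fm_\ve$ maps solutions of $\cE_\ve$ to
solutions of~$\cE$, and $\fm_0$ is an invertible polynomial change of
variables;
\item every right-hand side of $\cE_\ve$ is a superdivergence.
\end{enumerate}
\end{define}

Inverting $\fm_\ve$ as a power series in $\ve$ is a recurrence relation, and by
(3) the coefficients of the inverse are conserved densities for~$\cE$.

\subsection{Chirality-preserving operators}
For an ordinary pseudodifferential operator $A=\sum_{i\le N}a_i\dd^i$ we put
$A^D=\sum(Da_i)\dd^i$, and we define $A^{\Db}$, $A^{D\Db}$, $A^{\Db D}$, and
$A_x$ likewise. As usual, $A_+$ is the differential part, $A_-=A-A_+$,
$\res A=a_{-1}$, and $A^\dagger$ is the formal adjoint. Juxtaposition means
composition, and $A[f]$ is the value of $A$ on~$f$. For differential $A$,
\begin{equation}\label{neg}
(Af\dd^{-1})_-=A[f]\,\dd^{-1},\qquad (\dd^{-1}A)_-=\dd^{-1}A^\dagger[1].
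\end{equation}

The composition of the operators $DA\Db$ with even $A$ induces the associative
product
\[
A*B=A\dd B+A^DB^{\Db}
\]
with the unit $e=\dd^{-1}$. It satisfies $\res(A*B-B*A)\sim0$,
see~\cite[\S1]{DG}. We also need the bijection
\[
A\mapsto A^\sharp=A\dd+A^{\Db D},\qquad\text{with the inverse}\quad
X\mapsto\dd^{-1}X+\dd^{-1}X^{D\Db}\dd^{-1}.
\]
Applying $\Db$ to the identity $(A*B)^D=A^DB^\sharp+A\dd B^D$, we find
\begin{equation}\label{sharp}
(A*B)^\sharp=A^\sharp B^\sharp+A^{\Db}\dd B^D .
\end{equation}

\subsection{The three series of hierarchies}
Fix $s\ge1$ and $m\ge0$ and let
\begin{equation}\label{Lax}
\cL=\dd^s+\sum_{j=1}^sV_j\,\dd^{s-j}+\sum_{a=1}^mY_a\,\dd^{-1}Z_a .
\end{equation}
All the superfields are even, and the $V_j$ are unconstrained. In series~I the
$Y_a$ are chiral and the $Z_a$ are antichiral; in series~II and~III it is the
other way round. Let $\cA$ be the algebra of complex polynomials in these
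fields and their superderivatives. It is graded by the weights $|\dd|=1$,
$|V_j|=j$, $|Y_a|=|Z_a|=(s+1)/2$.

\subsubsection{Series I and II}
Put $\iota(A)=A$ and $n=s+1$ in series~I, and put $\iota(A)=A^\sharp$ and
$n=s$ in series~II. The operator $L=\iota^{-1}(\cL)$ has a unique $n$th root
$Q=1+q_1\dd^{-1}+\cdots$ with respect to~$*$. Powers of $Q$ are always taken
with this product. The $k$th flow and the $k$th Hamiltonian are
\[
L_t=P*L-L*P,\quad P=(Q^k)_+,\qquad H_k=\int\res Q^k .
\]
The operators $DL\Db$ are those of~\cite[(2.3) and (2.16)]{DG}, up to a
triangular change of the $V_j$ in series~II.

Let us write the flows in terms of $\cL$. Define
$A\la X=\iota(A*\iota^{-1}X)$ and $X\ra A=\iota(\iota^{-1}X*A)$. In series~I
both actions are the product~$*$. In series~II, by~\eqref{sharp},
\[
A\la X=A^\sharp X+A^{\Db}X^D,\qquad X\ra A=XA^\sharp+X^{\Db}A^D .
\]
For differential $A$ these actions preserve differential operators, and
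\eqref{neg} gives
\begin{equation}\label{dots}
\bigl(A\la(Y\dd^{-1}Z)\bigr)_-=(A\cdot Y)\,\dd^{-1}Z,\qquad
\bigl((Y\dd^{-1}Z)\ra A\bigr)_-=Y\dd^{-1}(Z\cdot A),
\end{equation}
where
\begin{align*}
&\text{I:}&A\cdot Y&=D\bigl(A[\Db Y]\bigr),&
Z\cdot A&=-\Db\bigl(A^\dagger[DZ]\bigr),\\
&\text{II:}&A\cdot Y&=\Db D\bigl(A[Y]\bigr),&
Z\cdot A&=-D\Db\bigl(A^\dagger[Z]\bigr).
\end{align*}
We also set $Z\cdot e=Z$. By associativity,
$(Z\cdot A)\cdot B=Z\cdot(A*B)$. The flow is
\begin{equation}\label{flow12}
\cL_t=P\la\cL-\cL\ra P,\qquad Y_{a;t}=P\cdot Y_a,\qquad Z_{a;t}=-Z_a\cdot P .
\end{equation}
These equations are consistent by~\eqref{dots} and because replacing $P$ with
$-(Q^k)_-$ shows that $\cL_t$ has order less than~$s$. Moreover,
$Q_t=P*Q-Q*P$. Indeed, the difference $X$ of the two sides satisfies
$\sum_i Q^i*X*Q^{n-1-i}=0$, so its leading coefficient vanishes.

\subsubsection{Series III}
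Here only the usual product is used. Put
\[
\Gamma=\cL^{-1}\cL^{\Db},\qquad L=\dd+\Gamma^D,\qquad
\bar L=\dd-(\cL^D\cL^{-1})^{\Db}.
\]
The coefficients of $L$ are chiral and those of $\bar L$ are antichiral. Both
$\cL L$ and $\bar L\cL$ equal $\cL\dd+\cL^{D\Db}-\cL^D\Gamma$. From
$\Gamma^{\Db}=-\Gamma^2$ we get
\begin{equation}\label{LDb}
L^{\Db}=\Gamma_x+(\Gamma^2)^D=[L,\Gamma].
\end{equation}
With $P=(L^k)_+$ and $\bar P=(\bar L^k)_+$, the $k$th flow is
\begin{equation}\label{flow3}
\cL_t=\bar P\cL-\cL P,\qquad Y_{a;t}=\bar P[Y_a],\qquad
Z_{a;t}=-P^\dagger[Z_a].
\end{equation}
It is consistent by~\eqref{neg} and because $\bar L^k\cL=\cL L^k$. It implies
$\Gamma_t=[P,\Gamma]-P^{\Db}$, whence $L_t=[P,L]$. This is the scalar hierarchy
of~\cite[(3) and (6)]{KS}, where $\Db$ has the opposite sign. The Hamiltonians
are $H_k=-\int\res L^k|\,dx$.

To treat the three series together, in series~III we let $*$ and $\ra$ denote
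the usual product, and we put $e=1$, $\iota=\mathrm{id}$, $Q=L$, $n=1$, and
$Z\cdot A=A^\dagger[Z]$.

\begin{example}[\cite{DG,KS,DGI}]
For $(s,m)=(1,0)$, series~I gives the $N{=}2$ KdV hierarchy with $a{=}{-2}$,
and series~II and~III give that with $a{=}4$. For $(s,m)=(2,0)$ the three
series give the three $N{=}2$ super-Boussinesq hierarchies. For $(s,m)=(1,1)$,
series~II is the $N{=}4$ KdV hierarchy and series~I is the ``quasi'' $N{=}4$
hierarchy.
\end{example}

\section{Graded systems}\label{SecGraded}

\subsection{The generating density}
We now allow operators $\ve^{-M}\sum_{i\le N}a_i\dd^i$ with
$a_i\in\cA[[\ve]]$. For a function $f$, the operator $f*Q^i$ has the leading
term $f\dd^i$. Hence every operator has a unique expansion
$A=\sum_{i\le N}f_i*Q^i$, and we define its \textsl{symbol}
\[
\sigma(A)=\sum_{i\le N}f_i\,\ve^{-i}\in\cA((\ve)).
\]
Clearly, $\sigma(f)=f$ and $\sigma(A*Q)=\ve^{-1}\sigma(A)$.

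\begin{lemma}\label{symb}
For all $A$ and $B$, and along every flow,
\[
\sigma(A*B)=\sigma\bigl(A*\sigma(B)\bigr),\qquad
\sigma(A_t+A*P)=\sigma(A)_t+\sigma\bigl(\sigma(A)*P\bigr).
\]
Thus $\cI=\ker\sigma$ is a left ideal which is stable under
$A\mapsto A_t+A*P$. The only function in $\iota(\cI)$ is zero.
\end{lemma}

\begin{proof}
If $B=\sum f_i*Q^i$, then $\sigma(A*B)=\sum\ve^{-i}\sigma(A*f_i)$. If
$A=\sum f_i*Q^i$, the Lax equation for $Q$ gives
$A_t+A*P=\sum(f_{i;t}+f_i*P)*Q^i$. This proves the two formulas. The last claim
is obvious in series~I and~III. In series~II, if $f=\ve^jf_j+\cdots$ with
$f_j\ne0$, then $\sigma(\iota^{-1}f)=\ve^{j+1}f_j+\cdots\neq0$.
\end{proof}

We define $g\in1+\ve\cA[[\ve]]$, the \textsl{generating density}
$\rho=\log g=\sum_{k\ge1}\rho_k\ve^k$, and an operator $E$ by
\begin{equation}\label{gE}
\begin{aligned}
&\text{I, II:}&\quad g&=\ve^{-1}\sigma(e),&\quad E&=e-\ve g,\\
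&\text{III:}&g&=\ve^{s}\sigma(\cL),&E&=1-\ve(\dd+D\Db\rho).
\end{aligned}
\end{equation}
We claim that $E\in\cI$. In series~I and~II this is the definition of~$g$. In
series~III, write $\cL=\sum f_iL^i$ and apply $\Db$, using~\eqref{LDb}:
\[
0=\cL^{\Db}-\cL\Gamma=\sum(\Db f_i-f_i\Gamma)L^i .
\]
Taking symbols, we get $\sigma(\Gamma)=\Db\rho$. Since $L^D=0$, the symbol
commutes with~$D$. Therefore
$\ve^{-1}=\sigma(L)=\sigma(\dd)+D\Db\rho$, which is the claim.

\begin{lemma}\label{ham}
We have $k\int\rho_k=H_k$ for all $k\ge1$. This functional is nonzero, except
in series~I when $m=0$ and $s+1$ divides~$k$. For $j\le s$, the difference
$\rho_j-V_j/n$ depends only on $V_1,\dots,V_{j-1}$ and their superderivatives.
\end{lemma}

\begin{proof}
We first factor $E=X*(e-\ve Q)$ as power series in~$\ve$. In series~I and~II,
let $g=\sum g_i\ve^i$. Then $e=\sum_{i\ge0}g_i*Q^{-i-1}$, so that
$E=\sum g_i*(Q^{-i-1}-\ve^{i+1}e)$ and
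\[
X=\sum_{i\ge j\ge0}\ve^j\,g_i*Q^{j-i-1}=g\,\dd^{-1}+\text{lower order terms}.
\]
Let a dot denote $d/d\ve$ and take inverses with respect to~$*$. The residue of
a commutator is a superdivergence, hence
\[
\res(\dot E*E^{-1})\sim\res(\dot X*X^{-1})-\sum_{k\ge1}\ve^{k-1}\res Q^k .
\]
The left-hand side is zero, because every Taylor coefficient of
$\dot E*E^{-1}$ is differential. The first term on the right is
$\dot g/g=\dot\rho$. Thus $k\rho_k\sim\res Q^k$.

In series~III, let $D\Db\rho=\sum\omega_i\ve^i$. Then
$\dd=L-\sum\omega_iL^{-i}$ and
\[
X=1+\sum_{i>j\ge0}\ve^{j+1}\omega_iL^{j-i}=1+(D\Db\rho)\,\dd^{-1}+\cdots .
\]
The same computation gives $k\,D\Db\rho_k=\res L^k$ modulo total
$x$-derivatives, that is, $k\int\rho_k=H_k$.

Now set all derivatives of the fields to zero. This kills superdivergences and
turns $\cL$ into a Laurent polynomial $\cL(p)$ in $p=\dd$. The density
$k\rho_k$ becomes the coefficient of $p^0$ in the expansion at $p=\infty$ of
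$(p\cL(p))^{k/n}$ in series~I, and of $\cL(p)^{k/n}$ in series~II. In
series~III, $\rho$ becomes $\log\bigl(\ve^s\cL(\ve^{-1})\bigr)$. So $\rho_k$
contains $V_1^k$ with a nonzero coefficient, unless $n\ge2$ and $n$
divides~$k$. If $n$ divides~$k$, then $k\rho_k$ contains $V_s^{k/n}$ in
series~II and $(\sum Y_aZ_a)^{k/n}$ in series~I. The integral respects the
grading by the number of derivatives, and a polynomial in undifferentiated
fields has zero integral only if it is the sum of a chiral and an antichiral
polynomial. This proves that $H_k\ne0$ in all the cases stated. In the
exceptional case $Q^k$ is differential and $H_k=0$.

The same formulas show that $V_j$ enters $\rho_j$ with the coefficient~$1/n$.
The density $\rho_j$ has weight~$j$, and the fields $Y_a$, $Z_a$ occur only in
pairs, of weight at least $s+1$. The last claim follows.
\end{proof}

\subsection{The Riccati equation and its evolution}
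Put
\[
(\mu,\nu)=(g,g),\quad(1,g),\quad(g,1)
\qquad\text{in series I, II, III, respectively.}
\]
If $X$ is differential with the leading term $f\dd^i$, then $X\ra E$ is
differential with the leading term $-\ve\nu f\dd^{i+1}$. So we can divide with
a remainder: every differential operator is $X'\ra E+r$ with $X'$ differential
and $r$ a function. By Lemma~\ref{symb}, the remainder $r=r(X)$ is the only
function congruent to $X$ modulo $\iota(\cI)$. Expanding $(X\nu^{-1})\ra E$, we
obtain the rules that compute it from $r(f)=f$:
\begin{equation}\label{rules}
\begin{aligned}
&\text{I:}&\quad r(X\dd)&=r\bigl(X\beta-X^D\Db\rho\bigr),\qquad
\beta=\ve^{-1}g^{-1}-\rho_x+D\rho\,\Db\rho,\\
&\text{II:}&r(X\dd)&=r\bigl(\ve^{-1}Xg^{-1}-(X\,D\rho)^{\Db}\bigr),\\
&\text{III:}&r(X\dd)&=r\bigl(X(\ve^{-1}-D\Db\rho)\bigr).
\end{aligned}
\end{equation}
Here $D\rho$, $\Db\rho$, and $D\Db\rho$ are functions. The first rule is the
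division with respect to~$*$, so it computes $\sigma(X)$ in both series~I
and~II. The third rule computes $\sigma(X)$ in series~III.

Next, define $\tZ_a=Z_a+O(\ve)$ by the equation $Z_a=\tZ_a\cdot E$. Explicitly,
\begin{equation}\label{Z}
Z_a=\begin{cases}
\tZ_a+\ve\,\Db(g\,D\tZ_a)&\text{in series I},\\
\tZ_a+\ve\,D\Db(g\tZ_a)&\text{in series II},\\
\tZ_a+\ve\,\tZ_{a;x}-\ve(D\Db\rho)\tZ_a&\text{in series III}.
\end{cases}
\end{equation}
The solution in $\cA[[\ve]]$ is unique and has the chirality of~$Z_a$.

\begin{lemma}\label{ric}
The series $\rho$ and $\tZ_a$ satisfy the Riccati equation
\begin{equation}\label{Ric}
V_s=\ve^{-s}\mu-r\bigl(\dd^s+V_1\dd^{s-1}+\dots+V_{s-1}\dd\bigr)
-\ve\nu\sum_aY_a\tZ_a .
\end{equation}
\end{lemma}

\begin{proof}
We work modulo $\iota(\cI)$. First, $\cL\equiv\ve^{-s}\mu$. In series~I this
follows from $\sigma(L)=\ve^{-s-1}\sigma(e)$. In series~II it follows from
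$L-\ve^{-s}e\in\cI$ and $e^\sharp=1$. In series~III it is the definition
of~$g$. Second,
\[
0\equiv(Y_a\dd^{-1}\tZ_a)\ra E=Y_a\dd^{-1}Z_a-\ve\nu Y_a\tZ_a .
\]
Here the order-zero term is the leading one, and the negative part is given by
\eqref{dots}, or by \eqref{neg} in series~III. Hence the two sides
of~\eqref{Ric} are congruent functions, and they coincide by Lemma~\ref{symb}.
\end{proof}

\begin{lemma}\label{evol}
Let $b=\sigma(P)$, and let $P'$ be the quotient in the division of the
differential operator $E*P$ by $E$ on the right, with respect to~$*$. Then
\begin{equation}\label{ev}
\tZ_{a;t}=-\tZ_a\cdot P',\qquad
\rho_t=\begin{cases}
D(b\,\Db\rho-\Db b)+\Db(b\,D\rho-Db)&\text{in series I, II},\\
g^{-1}\sigma(\bar Pg)-b&\text{in series III}.
\end{cases}
\end{equation}
The right-hand sides of~\eqref{ev} and of the equations for $Y_a$ are
superdivergences. Their currents are polynomials in $\ve^{\pm1}$, $g^{\pm1}$,
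the original fields, $\tZ_a$, and the superderivatives of all these.
\end{lemma}

\begin{proof}
By Lemma~\ref{symb}, the differential operator $E_t+E*P$ lies in~$\cI$. Since
$E_t$ is a function, it follows that
\begin{equation}\label{Darb}
E_t+E*P=P'*E .
\end{equation}
Differentiating $Z_a=\tZ_a\cdot E$ and using $Z_{a;t}=-Z_a\cdot P$, we get
$(\tZ_{a;t}+\tZ_a\cdot P')\cdot E=0$. The map $F\mapsto F\cdot E$ is the
identity modulo~$\ve$, hence it is injective on Laurent series. This proves the
first formula.

In series~I and~II, the symbol of~\eqref{Darb} gives
$g_t=\ve^{-1}b-\sigma(g*b)$. Also $\ve^{-1}b=\sigma(b*g)$, because
$b*E\in\cI$. Therefore
\[
g_t=\sigma(b*g-g*b)=bg_x-gb_x+Db\,\Db g-Dg\,\Db b .
\]
Division by $g$ yields the formula for~$\rho_t$. The equations for $Y_a$ and
$\tZ_a$ are superdivergences by the formulas that follow~\eqref{dots}.

In series~III we apply Lemma~\ref{symb} to $A=\cL$. By~\eqref{flow3} it gives
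$\sigma(\bar Pg)=g_t+gb$, as required. Now $b$ is the value at $1$ of $P$ with
$\dd$ replaced by $\dd+\ve^{-1}-D\Db\rho$. Likewise, $g^{-1}\sigma(\bar Pg)$ is
the value at $1$ of $\bar P$ with $\dd$ replaced by $\dd+\ve^{-1}+\Db D\rho$.
Thus $b-\ve^{-k}$ is a polynomial without constant term in $D\Db\rho$, the
coefficients of $\Gamma^D$, and their $x$-derivatives. All these lie in the
image of~$D$, and so does the polynomial, because $f\,Dh=D(fh)$ for even
chiral~$f$. In the same way $g^{-1}\sigma(\bar Pg)-\ve^{-k}$ lies in the image
of~$\Db$. Finally, the coefficients of $P'-\dd^k$ and $\bar P-\dd^k$ are
polynomials of the same two kinds, while $\tZ_{a;x}=D\Db\tZ_a$ and
$Y_{a;x}=\Db DY_a$. So $\tZ_{a;t}$ and $Y_{a;t}$ are superdivergences.
\end{proof}

\subsection{Deformations of the generalized $N{=}2$ hierarchies}
We take as the new fields unconstrained even superfields $\tv_1,\dots,\tv_s$,
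together with $Y_a$ and $\tZ_a$, and we put
\begin{equation}\label{rho}
\rho=\ve\tv_1+\ve^2\tv_2+\dots+\ve^s\tv_s,\qquad g=\exp\rho .
\end{equation}
The substitution $\fm_\ve$ is defined as follows. The fields
$V_1,\dots,V_{s-1}$ are found from the equations $\rho_j=\tv_j$, $j<s$, which
are triangular by Lemma~\ref{ham}. The fields $Y_a$ are unchanged. The fields
$Z_a$ are given by~\eqref{Z}, and $V_s$ is given by~\eqref{Ric}.

\begin{theorem}\label{main}
For each of the three series and for all $s\ge1$ and $m\ge0$, every flow of the
hierarchy has a Gardner deformation with the contraction~$\fm_\ve$. The system
$\cE_\ve$ consists of equations~\eqref{ev} and of the original equations for
$Y_a$ and $\rho_1,\dots,\rho_{s-1}$, written in the new fields. The inverse of
$\fm_\ve$ satisfies
\begin{equation}\label{inv}
\tv_j=\rho_j\quad(j<s),\qquad \tv_s=\sum_{k\ge s}\rho_k\,\ve^{k-s},
\end{equation}
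so that it reproduces all the Hamiltonians $H_k=k\int\rho_k$.
\end{theorem}

\begin{proof}
Let $\tilde\cA$ be the algebra of differential polynomials in the new fields.
Formulas~\eqref{inv} and the series $\tZ_a$ define a homomorphism
$\tilde\cA[[\ve]]\to\cA[[\ve]]$ that commutes with $D$ and~$\Db$. Modulo $\ve$
it is the triangular isomorphism of Lemma~\ref{ham}, so it is an isomorphism.
We identify the two algebras. Then~\eqref{rho} holds, and each flow is an
evolutionary derivation of $\tilde\cA[[\ve]]$.

Consider the ring
$\cR=\tilde\cA[\ve^{\pm1},g^{\pm1}]\subset\tilde\cA((\ve))$, which is closed
under $D$ and~$\Db$. Each of its elements depends on finitely many
superderivatives and is an entire function divided by a power of~$\ve$. Hence
the elements of $\cR\cap\tilde\cA[[\ve]]$ are entire.

The fields $V_1,\dots,V_{s-1}$, and $Y_a$ belong to $\tilde\cA$. The fields
$Z_a$ belong to $\cR$ by~\eqref{Z}, and so does $V_s$ by~\eqref{rules}
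and~\eqref{Ric}. Thus $\cA\subset\cR$. Since also
$\cA\subset\tilde\cA[[\ve]]$, all the poles in~\eqref{Ric} cancel. So $\fm_\ve$
is entire, and $\fm_0$ is the triangular change of variables.

By Lemma~\ref{evol}, the time derivatives of $\rho$, $Y_a$, and $\tZ_a$ are
superdivergences with currents in~$\cR$. Expanding the equation for $\rho$ in
$\cA((\ve))$, we see that each $\rho_{j;t}$ is a superdivergence with currents
in $\cA\subset\cR$. The same then holds for
$\tv_s=\ve^{-s}\bigl(\rho-\sum_{j<s}\ve^j\rho_j\bigr)$. All these time
derivatives lie in $\tilde\cA[[\ve]]$, so they are entire. The principal parts
of the currents at $\ve=0$ have zero superdivergence and can be dropped. This
proves conditions~(1) and~(3) of Definition~\ref{DefG}.

Finally, the equations of $\cE$ hold identically in $\tilde\cA[[\ve]]$ when the
old fields are expressed by $\fm_\ve$ and the time derivatives are computed
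from~$\cE_\ve$. Both sides of these identities are entire, so they hold for
every complex~$\ve$. This proves condition~(2).
\end{proof}

\begin{example}[An $N{=}2$ super-Boussinesq equation]
Take series~III with $s=2$, $m=0$, and $k=2$. Then
$P=\dd^2+2D\Db V_1$ and $\bar P=\dd^2-2\Db DV_1$. With
$\rho=\ve\tv_1+\ve^2\tv_2$ and $\omega=D\Db\rho$, the contraction is
\[
V_1=\tv_1,\qquad
V_2=\ve^{-2}\bigl(g-(1-\ve\omega)(1-\ve\omega+\ve\tv_1)\bigr)+\omega_x .
\]
At $\ve=0$ it gives $V_2=\tv_2+\frac12\tv_1^2+2D\Db\tv_1$. The deformed system
is
\[
\tv_{1;t}=\bigl(2V_2-\tv_{1;x}-2[D,\Db]\tv_1-\tv_1^2\bigr)_x,\qquad
\rho_t=\rho_{xx}+2\ve\tv_{2;x}-\rho_x[D,\Db]\rho .
\]
\end{example}

\subsection{The $N{=}4$ supersymmetric Korteweg--de Vries equation}
Take series~II with $s=m=1$ and omit the indices. Then
\[
Q=1+V\dd^{-1}+(YZ-\Db DV)\dd^{-2}
+\bigl(\Db DV_x-(YZ)_x+DY\,\Db Z\bigr)\dd^{-3}+\cdots
\]
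and $V_t=(\res Q^k)_x$. For $k=2$ we have $P=\dd+2V$, and the flow is
\begin{equation}\label{t2}
\begin{gathered}
V_t=\bigl([D,\Db]V+V^2+2YZ\bigr)_x,\\
Y_t=\Db D(Y_x+2VY),\qquad Z_t=D\Db(-Z_x+2VZ).
\end{gathered}
\end{equation}
For $k=3$ we have $P=\dd^2+3V\dd+3W$ with $W=D\Db V+V^2+YZ$, and the flow is
\begin{equation}\label{t3}
\begin{gathered}
V_t=\bigl(V_{xx}+V^3+3V[D,\Db]V+3DV\,\Db V+6VYZ+3DY\,\Db Z\bigr)_x,\\
Y_t=\Db D(Y_{xx}+3VY_x+3WY),\qquad
Z_t=D\Db\bigl(Z_{xx}-3(VZ)_x+3WZ\bigr).
\end{gathered}
\end{equation}
This is the $N{=}4$ super-KdV equation. Namely, it is
\cite[(3.1)--(3.2)]{DGI} at $c=1$, with our $(V,Y,Z,t)$ equal to their
$(-2V,-\Phi_-,\Phi_+,-t_3)$. Besides the two manifest supersymmetries, it admits
the hidden ones~\cite{DI}, \cite[(3.7)]{DGI},
\begin{equation}\label{hid}
\delta V=\eta\,DY+\bar\eta\,\Db Z,\qquad \delta Y=\bar\eta\,\Db V,\qquad
\delta Z=\eta\,DV,
\end{equation}
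where $\eta$ and $\bar\eta$ are odd constants.

\begin{proposition}\label{N4}
Let $\rho=\ve\tv$ and $g=\exp\rho$. The $N{=}4$ super-KdV equation has the
Gardner deformation with the contraction
\begin{equation}\label{m4}
V=\frac{1-g^{-1}}{\ve}+\ve\,\Db D\tv-\ve gY\tZ,\qquad
Z=\tZ+\ve\,D\Db(g\tZ).
\end{equation}
The system $\cE_\ve$ consists of the equation for $Y$ in~\eqref{t3} and of
\[
\tv_t=-\ve^{-1}b_x+D(b\,\Db\tv)+\Db(b\,D\tv),\qquad
\tZ_t=D\Db\bigl(\tZ_{xx}-3(V'\tZ)_x+3W'\tZ\bigr).
\]
Here $\beta$ is as in~\eqref{rules}, and
\begin{align*}
b&=\beta_x+\beta^2+3V\beta+3W-D(\beta+3V)\,\Db\rho,\qquad V'=V-\rho_x,\\
W'&=W+V_x-g^{-1}\tv_x-\rho_{xx}-\rho_x^2-2V'\rho_x+D\rho\,\Db V-DV'\,\Db\rho .
\end{align*}
This system admits all four supersymmetries. The hidden ones act by
\begin{equation}\label{hid2}
\begin{gathered}
\delta\tv=\eta\,D(gY)+\bar\eta\,\Db(g\tZ),\qquad \delta Y=\bar\eta\,\Db V,\\
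\delta\tZ=\eta\,\bigl(g^{-1}D\tv-\ve\tZ\,D(gY)\bigr).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The second rule in~\eqref{rules} gives $r(\dd)=\ve^{-1}g^{-1}-\Db D\rho$, so
\eqref{Ric} and~\eqref{Z} become~\eqref{m4}. The first rule gives
$b=\sigma(P)$. Comparing the coefficients of $\dd^2$ and $\dd$
in~\eqref{Darb}, we find $P'=\dd^2+3V'\dd+3W'$. The first assertion now follows
from Theorem~\ref{main}.

We show that \eqref{m4} maps \eqref{hid2} to~\eqref{hid}. Put $h=g\tZ$. From
\eqref{m4},
\begin{gather*}
DV=g^{-1}D\tv+\ve D\tv_x-\ve\tZ\,D(gY),\qquad
\Db V=g^{-1}\Db\tv-\ve Y\Db h,\\
\delta V=g^{-1}\delta\tv+\ve\,\Db D\,\delta\tv-\ve Y\delta h-\ve h\,\delta Y,
\qquad \delta Z=\delta\tZ+\ve\,D\Db\,\delta h .
\end{gather*}
If $\bar\eta=0$, then $\delta h=\eta\,D\tv$. Hence
$\delta V=\eta\,(DY+\ve YD\tv-\ve YD\tv)=\eta\,DY$ and
$\delta Z=\delta\tZ+\ve\eta\,D\tv_x=\eta\,DV$. If $\eta=0$, then
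$\delta h=\ve\bar\eta\,h\Db h$, which is annihilated by~$\Db$. Hence
$\delta Z=0$ and
\[
\delta V=\bar\eta\,\bigl(g^{-1}\Db h+\ve\Db h_x-\ve\tZ\,\Db\tv\bigr)
=\bar\eta\,\bigl(\Db\tZ+\ve\Db h_x\bigr)=\bar\eta\,\Db Z .
\]
So \eqref{hid} and \eqref{hid2} are the same derivation of
$\cA[[\ve]]=\tilde\cA[[\ve]]$. It commutes with the flow~\eqref{t3}. The
components of this commutator are entire, so \eqref{hid2} is a symmetry of
$\cE_\ve$ for every~$\ve$.
\end{proof}

Inverting~\eqref{m4}, we obtain the conserved densities
\[
\rho_1=V,\qquad\rho_2\sim\tfrac12V^2+YZ,\qquad
\rho_3\sim\tfrac13V^3+\tfrac12V[D,\Db]V+2VYZ-YZ_x,
\]
and so on. The next statement says that there are no others. Its proof uses the
resonance argument of Zakharov and Schulman~\cite{ZS}.

\begin{proposition}\label{complete}
If $h\in\cA$ is even and $\int h$ is conserved by the flow~\eqref{t2} of the
$N{=}4$ hierarchy, then $\int h$ is a linear combination of the integrals
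$\int\rho_k$.
\end{proposition}

\begin{proof}
The flow is homogeneous, so we may assume that $h$ has weight~$k$. By
Lemma~\ref{ham}, it suffices to show that the conserved functionals of this
weight form a space of dimension at most one. For $k=1$ the only functional is
$\int V$. Let $k\ge2$ and write $\int h=\sum_{d\ge2}H^{(d)}$, where $H^{(d)}$
has degree $d$ in the fields.

The functional $H^{(d)}$ is determined by the values of its $d$-linear form on
waves proportional to $\exp(\kappa_ix)$ with generic $\kappa_i$ subject to
$\sum\kappa_i=0$. For $\kappa\neq0$, a wave of $V$ splits into a chiral and an
antichiral part. The linearization of~\eqref{t2} multiplies a chiral wave of
$V$, or a wave of~$Y$, by~$\kappa^2$. It multiplies an antichiral wave of $V$,
or a wave of~$Z$, by~$-\kappa^2$. The lowest nonzero $H^{(d)}$ is conserved by
the linearized flow, so its values are annihilated by the corresponding sums
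$\sum\pm\kappa_i^2$. For $d\ge3$, no such sum vanishes identically on the
hyperplane $\sum\kappa_i=0$. Hence a conserved functional is determined
by~$H^{(2)}$.

After integration by parts, $H^{(2)}$ is a combination of four integrals. The
first is $\int V\dd^{k-2}V$ for even $k$ and $\int V[D,\Db]\dd^{k-3}V$ for
odd~$k$. The others are $\int Z\dd^{k-2}Y$, $\int V\dd^{k-2}Y$, and
$\int V\dd^{k-2}Z$. The last two pair waves whose multipliers have equal signs,
so they do not occur. It remains to exclude $H^{(2)}=\int Z\dd^{k-2}Y$.

In this case the nonlinear terms of~\eqref{t2} contribute
\[
2\int V\bigl(Y(-\dd)^{k-1}Z-Z\,\dd^{k-1}Y\bigr)
\]
to the cubic part of the time derivative. Evaluate this trilinear form at
\[
V=\exp\bigl(\kappa(x-\tfrac12\theta\bar\theta)\bigr),\qquad Y=\theta\psi,
\qquad Z=\bar\theta\bar\psi\exp(-\kappa x),
\]
with odd constants $\psi$ and $\bar\psi$. The value is
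$\pm2\kappa^{k-1}\psi\bar\psi\neq0$. The only other contribution comes from
$H^{(3)}$ and the linearized flow. Since $V$ is chiral, it carries the factor
$\kappa^2+0-\kappa^2=0$. So the functional is not conserved.
\end{proof}

\begin{rem}\label{KKrem}
Let $\mathcal D_1$, $\mathcal D_2$, and
$\boldsymbol u=u_0+\theta_1u_1+\theta_2u_2+\theta_1\theta_2u_{12}$ be as
in~\cite{KK}, with $D=\frac12(\mathcal D_1+i\mathcal D_2)$ and
$\Db=\frac12(\mathcal D_1-i\mathcal D_2)$. The reduction $Y=Z=0$,
$V=-2i\boldsymbol u$, $t\mapsto-t$ turns~\eqref{t3} into the $N{=}2$, $a{=}4$
equation. Put
\[
w=\bigl(\tfrac1{2\ve}V-\Db D\tv\bigr)\big|,\qquad f=D\tv| .
\]
Apply $\Db D$ and $D$ to the first formula in~\eqref{m4}, and eliminate
$g^{-1}$ by the same formula. We get
\begin{align*}
w_x&=\ve w^2-\ve^{-1}(w-u_{12}-u_0^2)-i\ve^{-2}u_0-f(u_2+iu_1),\\
f_x&=\ve wf-iu_0f-\ve^{-1}(f-u_2+iu_1).
\end{align*}
After $\ve\mapsto-\ve$ these are the $x$-components of the covering in
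\cite[Proposition~1]{KK}. At $u_0=u_1=u_2=0$ the first equation is Gardner's
map $u_{12}=w+\ve w_x-\ve^2w^2$. There is no conflict with the non-existence
theorem of~\cite{HKKW}, because \eqref{m4} is not polynomial in~$\ve$.
\end{rem}

\section*{Conclusion}
Every hierarchy of the three series with the Lax operator~\eqref{Lax} has a
supersymmetric Gardner deformation in the classical sense, and this deformation
generates all its Hamiltonians $H_k$. The family includes the three $N{=}2$
super-Boussinesq equations and the $N{=}4$ super-KdV equation. No larger
zero-curvature representation is needed. In the covering of~\cite{KK}, the two
nonlocal variables are completed to a superfield by components that are local
functions of them and of the original fields.

We have not decided whether the $\mathfrak{sl}(3|2)$-valued representation
suggested in~\cite{KK} exists. The $N{=}2$ equation with $a{=}1$ and the
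$N{=}3$ equation do not belong to the three series and are not treated here. We
proved the completeness of the integrals only for the $N{=}4$ hierarchy, and we
leave the same question in higher rank as an open problem.

\end{document}
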